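\documentclass[aps,pra,twocolumn,nofootinbib,a4paper]{revtex4-1}
\usepackage{times,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\braket}[2]{\langle#1|#2\rangle}
\newcommand{\bracket}[3]{\langle#1|#2|#3\rangle}
\newcommand{\ketbra}[2]{|#1\rangle\langle#2|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Quantum correlations under bounded distrust: guaranteed approximation and its limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the bounded-distrust framework, each of $n$ preparations has fidelity at least $1-\epsilon_x$ with a target state, on average over shared randomness. The resulting correlations have so far been bounded by methods whose error is not controlled. A sequence of semidefinite programs is constructed whose $N$th member either excludes given correlations at distrust $\epsilon$ or returns a quantum model for them at distrust $(1+1/N^2)\epsilon$. This holds for all targets and all numbers of inputs and outputs. The first program has polynomial size, and its factor of two is optimal: achieving any smaller constant is NP-hard, even when every target is the vacuum. In addition, the conjecture that dimension $n$ suffices is proved, and state discrimination is solved for any number of targets. Finally, quantum measurements are shown to outperform classical ones at every positive distrust for which the sender cannot transmit her input perfectly.
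\end{abstract}

\maketitle

\textit{Introduction.---}
A communication experiment certifies nothing unless the messages are somehow restricted. Semi-device-independent protocols impose one such restriction and leave the devices otherwise uncharacterised. Common choices concern the dimension \cite{PB}, the overlaps \cite{Brask,Wang} or the energy \cite{VH1,VH2} of the states; see Refs.~\cite{Rev1,Rev2} for reviews. Tavakoli proposed to bound the fidelity between each emitted state and the state that the experimenter meant to prepare \cite{Distrust}. A bound on the non-vacuum component is the special case of identical targets.

The central problem in this framework is to determine which correlations are possible. Ref.~\cite{Distrust} bounds them from inside by a local search and from outside by sampled semidefinite programs (SDPs). Later relaxations avoid the sampling \cite{Almost,Block}; the block-matrix method of Ref.~\cite{Block} covers arbitrary targets. These are outer tests \cite{Rev2} and, to our knowledge, no bound on their error at a finite level is known. Analytical results cover two preparations with identical targets \cite{VH1,VH2} and an upper bound on state discrimination that is in general not tight \cite{Info}. In quantum key distribution, Gram-matrix programs treat fidelity bounds without loss \cite{CL,PCA}. They concern one fixed set of emitted states, however, whereas the framework lets the states vary with a random variable known to the receiver.

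Here, we characterise the full set of correlations to any prescribed accuracy. At level $N$, our inner and outer bounds differ by a factor $1+1/N^2$ in the distrust, whatever the scenario. We also show that the factor of two achieved at the first level is the best that any polynomial-time method can guarantee, unless $\mathrm{P}=\mathrm{NP}$.

We begin by proving the dimension conjecture of Ref.~\cite{Distrust}. We then present the hierarchy and the matching hardness result. Lastly, we turn to state discrimination, advantages over classical measurements and random number generation. All results are analytical.

\textit{Framework.---}
Alice has an input $x\in\{1,\ldots,n\}$ with $n\geq2$. Bob has one of $m$ inputs $y$ and gives one of $k$ outputs $b$. A \emph{strategy} consists of states $\rho_x$ and measurements $\{M_{b|y}\}$ on a Hilbert space of any dimension, into which the targets $\ket{\psi_x}$ are isometrically embedded. Its infidelities are $e_x=1-\bracket{\psi_x}{\rho_x}{\psi_x}$. A \emph{model} is a mixture of strategies labelled by a shared variable $\lambda$. Writing $\E$ for the average over $\lambda$, the quantum set $\cQ(\epsilon)$ of Ref.~\cite{Distrust} contains all
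\begin{equation}\label{model}
p(b|x,y)=\E\Tr\big(\rho_x^\lambda M_{b|y}^\lambda\big)
\quad\text{with}\quad \E\, e_x^\lambda\leq\epsilon_x .
\end{equation}
Here $\epsilon=(\epsilon_1,\ldots,\epsilon_n)$, and a value $\epsilon_x\geq1$ imposes nothing. We write $\cP(\epsilon)$ for the subset generated by single strategies. For a linear function $\cW=\sum_{b,x,y}c_{bxy}p(b|x,y)$, we write $\cW^\text{Q}(\epsilon)$ for its maximum over $\cQ(\epsilon)$.

We often use that measuring cannot decrease the fidelity \cite{FC}. If a measurement has outcome distribution $\mu$ on $\ket{\psi}$ and $\mu'$ on $\rho$, and $e=1-\bracket{\psi}{\rho}{\psi}$, then
\begin{equation}\label{mono}
\sqrt{1-e}\leq\sum_b\sqrt{\mu(b)\mu'(b)}.
\end{equation}
For an event with probabilities $\alpha$ and $\beta$ on the two states, in either order, this gives
\begin{equation}\label{angle}
\arcsin\sqrt{\alpha}\leq\arcsin\sqrt{\beta}+\arcsin\sqrt{e}.
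\end{equation}
Hence $\sqrt\alpha\leq\sqrt\beta+\sqrt e$, and $\alpha\leq2\beta+2e$.

\textit{Quantum correlations.---}
Ref.~\cite{Distrust} reduces every strategy to pure states in dimension $2n$ and conjectures, from numerical evidence, that dimension $n$ is enough. We prove this in Appendix~\ref{AppSingle}.

\textbf{Result 1.} \textit{Every strategy can be replaced by one with pure states on $\mathbb{C}^n$ that has the same correlations and no larger infidelities.}

In a model, this applies to each $\lambda$ separately. The dimension cannot be lowered in general, as $n$ orthogonal targets show.

Single strategies also have an exact semidefinite description. Let $T_{xx'}=\braket{\psi_x}{\psi_{x'}}$. Define $\cK$ as the convex cone of triples $(q,p,t)$, with $q\geq0$ and $t\in\mathbb{R}^n$, for which there are $n\times n$ matrices $G$, $X$ and $G_{b|y}$ such that
\begin{gather}
G_{b|y}\succeq0,\qquad \sum_bG_{b|y}=G,\qquad G_{xx}=q,\nonumber\\
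(G_{b|y})_{xx}=p(b|x,y),\nonumber\\
\begin{pmatrix}G&X\\X^\dagger&qT\end{pmatrix}\succeq0,\qquad \re X_{xx}\geq q-t_x.\label{cone}
\end{gather}
Put $h(t)=2t-t^2$, acting on vectors componentwise. For $t\in[0,1]^n$, Appendix~\ref{AppSingle} shows that
\begin{equation}\label{single}
(1,p,t)\in\cK\iff p\in\cP(h(t)).
\end{equation}
This step combines two known ideas. Gram matrices were used to encode fidelity bounds in Refs.~\cite{CL,PCA}, and a measurement was described as a splitting of a Gram matrix in Ref.~\cite{JRS} (see also Ref.~\cite{Wang}).

The difficulty lies in the shared randomness. Take all targets equal to $\ket0$ and a common distrust $0<\epsilon\leq1/n$. Let $\lambda$ take each value $1,\ldots,n$ with probability $\epsilon$, and the value $0$ otherwise. Alice sends $\ket1$ if $x=\lambda$ and $\ket0$ if not. Bob outputs $\lambda$ and the bit he receives. By Eq.~\eqref{mono}, a single pure-state strategy with these correlations has pairwise overlaps of modulus at most $1-2\epsilon$. Its Gram matrix $G$ then satisfies
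\begin{equation}
\sum_x(1-e_x)\leq\|G\|\leq1+(n-1)(1-2\epsilon).
\end{equation}
Thus some $e_x$ is at least $2\epsilon(n-1)/n$, which exceeds $\epsilon$ for $n\geq3$. Ref.~\cite{Distrust} absorbs $\lambda$ into the states by testing them against $\ketbra{\psi_x}{\psi_x}\otimes\openone$. The example shows that this cannot be done while keeping the targets pure, so bounds on $\cP(\epsilon)$ need not hold on $\cQ(\epsilon)$.

The reason is that Eq.~\eqref{cone} is linear in $t_x$, while Eq.~\eqref{model} constrains the average of the concave function $h(t_x)$. We therefore replace $h$ by its chords on small intervals and mix the resulting pieces. Both steps are standard in global optimisation \cite{FS,Balas}. A quadratic spacing of the intervals makes the error proportional to the distrust, which matters because $\epsilon$ is small in practice.

Fix $N\geq1$. Let $\tau_i=(i/N)^2$ and, for $i=1,\ldots,N$,
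\begin{equation}
\ell_i(t,q)=(2-\tau_{i-1}-\tau_i)\,t+\tau_{i-1}\tau_i\,q .
\end{equation}
Introduce one triple $(q_j,p_j,t_j)\in\cK$ for each string $j\in\{1,\ldots,N\}^n$. Define $\cR_N(\epsilon)$ as the set of all $p=\sum_jp_j$ for which $\sum_jq_j=1$ and
\begin{gather}
q_j\tau_{j_x-1}\leq t_{j,x}\leq q_j\tau_{j_x}\quad\text{for all }j,x,\nonumber\\
\sum_j\ell_{j_x}(t_{j,x},q_j)\leq\epsilon_x\quad\text{for all }x.\label{level}
\end{gather}
This is an SDP with $N^n(mk+1)$ blocks, each of size at most $2n$. Let $\cW_N(\epsilon)$ be the maximum of $\cW$ over $\cR_N(\epsilon)$. The following is proved in Appendix~\ref{AppHierarchy}.

\textbf{Result 2.} \textit{For all targets, scenarios, distrust parameters and levels $N$,}
\begin{equation}\label{sandwich}
\cQ(\epsilon)\subseteq\cR_N(\epsilon)\subseteq\cQ\big((1+N^{-2})\epsilon\big).
\end{equation}
\textit{Moreover, every linear function satisfies}
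\begin{equation}\label{error}
0\leq\cW_N(\epsilon)-\cW^\text{Q}(\epsilon)\leq\frac{\cW^\text{Q}(\epsilon)-\cW^\text{Q}(0)}{N^2}.
\end{equation}

The second inclusion is constructive: a feasible point yields explicit states and measurements. The same program run at distrust $\epsilon/(1+N^{-2})$ is therefore an inner bound. By Eq.~\eqref{error}, level ten determines the effect of distrust on any linear function to within one percent. For fixed $n$, the size is polynomial in $m$, $k$ and the inverse accuracy.

\textit{Optimality of the factor two.---}
The first level is also polynomial in $n$. There $\ell_1(t,q)=t$, so for $\epsilon_x\leq1$
\begin{equation}
\cP(\epsilon)\subseteq\cQ(\epsilon)\subseteq\cR_1(\epsilon)=\cP(2\epsilon-\epsilon^2).
\end{equation}
Shared randomness is thus worth at most a doubling of the distrust, and the example above approaches this limit. The higher levels grow exponentially with $n$. One may ask whether some other method improves on the factor two at polynomial cost. Appendix~\ref{AppHard} rules this out, unless $\mathrm{P}=\mathrm{NP}$.

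\textbf{Result 3.} \textit{Let all targets be $\ket0$ and fix $\delta\in(0,1)$. There are arbitrarily small constants $\epsilon>0$, common to all $x$, for which it is NP-hard to distinguish the following two cases, given the table $p$.}

\textit{(a) $p\in\cQ(\epsilon)$.}

\textit{(b) Every $\tilde p\in\cQ((2-\delta)\epsilon)$ differs from $p$ by more than $\epsilon^2$ in total variation distance for some input pair $(x,y)$.}

The margin in (b) is a constant, so the hardness does not stem from numerical precision. This is a worst-case statement. Relaxations such as those of Refs.~\cite{Distrust,Almost,Block} can be tight on particular instances, but no level computable in polynomial time can guarantee a factor below two.

\textit{State discrimination with distrust.---}
Suppose that $x$ has prior $w_x$ and that Bob must guess it, so that $\cW_\text{sd}=\sum_xw_xp(x|x)$. For $a,e\in[0,1]$ define
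\begin{equation}\label{g}
g(a,e)=a+e-2ae+2\sqrt{a(1-a)e(1-e)}
\end{equation}
if $a+e\leq1$, and $g(a,e)=1$ otherwise. This function is concave. Appendix~\ref{AppSD} reduces the problem to a single convex program.

\textbf{Result 4.} \textit{For all targets, priors and $\epsilon_x\in[0,1]$,}
\begin{equation}\label{SD}
\cW_\text{sd}^\text{Q}(\epsilon)=\max_{\{\Lambda_x\}}\sum_xw_x\,g\big(\bracket{\psi_x}{\Lambda_x}{\psi_x},\epsilon_x\big),
\end{equation}
\textit{where $\{\Lambda_x\}$ is a measurement on the span of the targets. A single strategy attains this value.}

For equal priors and a common $\epsilon$, Jensen's inequality turns Eq.~\eqref{SD} into the bound $g(\cW_\text{sd}^\text{Q}(0),\epsilon)$ of Ref.~\cite{Info}. For two equiprobable targets it reduces to the formula of Ref.~\cite{Distrust}.

\textit{Correlations from classical measurements.---}
A model has classical measurements if, for each $\lambda$, all $M^\lambda_{b|y}$ are diagonal in one basis \cite{Distrust,Block}. A Naimark dilation leaves the fidelities unchanged. It is therefore equivalent to require that, for each $\lambda$, one measurement produces a string $\vec b=(b_1,\ldots,b_m)$ of answers to all inputs. Result~2 applied to this single measurement characterises such models with the same guarantee. Result~3 also holds for them, since the models constructed for case (a) are diagonal.

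\textit{Quantum advantages.---}
If $\cW_\text{sd}^\text{Q}(\epsilon)=1$ for the uniform prior, Bob can learn $x$, and classical measurements generate all correlations. Ref.~\cite{Distrust} finds numerically, for particular qubit targets, that quantum advantages persist close to this point. Appendix~\ref{AppAdv} proves that they persist all the way, for any targets.

\textbf{Result 5.} \textit{Let $\epsilon_x\in(0,1]$ for all $x$, and suppose that $\cW_\text{sd}^\text{Q}(\epsilon)<1$ for the uniform prior. Then some $p\in\cQ(\epsilon)$ with $m=n+1$ has no model with classical measurements at distrust $\epsilon$.}

For identical targets and a common $\epsilon$, Eq.~\eqref{SD} equals $g(1/n,\epsilon)$. The advantage then exists for all $0<\epsilon<(n-1)/n$. Ref.~\cite{Distrust} asks whether fully classical models can be outperformed at every distrust below this critical value. When both sides are granted the same distrust, the answer is yes, even if only the measurements are required to be classical.

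\textit{Random number generation.---}
An eavesdropper who knows $\lambda$ guesses the outcome for inputs $(x^*,y^*)$ with probability
\begin{equation}
P_\text{g}(\epsilon)=\max\ \E\max_bp^\lambda(b|x^*,y^*),
\end{equation}
where the outer maximum runs over all models \eqref{model} of the observed $p$. Give each triple in Eq.~\eqref{level} a second label $\beta\in\{1,\ldots,k\}$ for her guess, and extend the sums over it. Let $P_{\text{g},N}(\epsilon)$ be the maximum of $\sum_{j,\beta}p_{j,\beta}(\beta|x^*,y^*)$. Appendix~\ref{AppHierarchy} shows that
\begin{equation}\label{guess}
P_\text{g}(\epsilon)\leq P_{\text{g},N}(\epsilon)\leq P_\text{g}\big((1+N^{-2})\epsilon\big).
\end{equation}
If the data are compatible with distrust $\epsilon/2$, the certified min-entropy $-\log_2P_{\text{g},N}$ is within $\log_2(1+2/N^2)$ bits of the optimal value.

\textit{Discussion.---}
We have shown that correlations under bounded distrust can be approximated from both sides with a known error, and that two is the best factor available at polynomial cost. Since the targets are arbitrary, the results also cover the average vacuum-component assumption with any number of preparations.

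Three questions remain open. (i) Can the cost $N^n$ be avoided for structured problems, as it can for state discrimination? (ii) Does a guarantee like Eq.~\eqref{sandwich} exist when the devices share entanglement, which Eq.~\eqref{model} excludes? (iii) Result~5 gives no bound on the size of the advantage. Which witnesses make it largest?

\appendix

\section{Single strategies and dimension $n$}\label{AppSingle}

\subsection{Purification}
Fix one ancilla vector $\ket0$ for all $x$. By Uhlmann's theorem \cite{Uhlmann}, $\rho_x$ has a purification $\ket{\phi_x}$ whose inner product with $\ket{\psi_x}\ket0$ is $\sqrt{1-e_x}$. The vectors $\ket{\psi_x}\ket0$ are an isometric copy of the targets, and we again call them $\ket{\psi_x}$. Bob ignores the ancilla. As in Ref.~\cite{Distrust}, we may thus take the states of any strategy to be pure.

Compressing the measurements to the span of these $2n$ vectors changes no probability or overlap. Hence the data of a pure-state strategy (probabilities, infidelities and overlaps) range over a compact set. By Carath\'eodory's theorem, their averages also range over a compact set, and finitely many values of $\lambda$ suffice.

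\subsection{Proof of Eq.~\eqref{single}}
Given a purified strategy with $e_x\leq h(t_x)$, set $G_{xx'}=\braket{\phi_x}{\phi_{x'}}$, $X_{xx'}=\braket{\phi_x}{\psi_{x'}}$ and $(G_{b|y})_{xx'}=\bracket{\phi_x}{M_{b|y}}{\phi_{x'}}$. Since $1-h(t)=(1-t)^2$, these satisfy Eq.~\eqref{cone} with $q=1$.

Conversely, let Eq.~\eqref{cone} hold with $q=1$. The block matrix is the Gram matrix of unit vectors $\phi_1,\ldots,\phi_n,\psi_1,\ldots,\psi_n$. The last $n$ have Gram matrix $T$, so they are an isometric copy of the targets. From $\re\braket{\phi_x}{\psi_x}\geq1-t_x\geq0$ we get $e_x\leq h(t_x)$. Let $A$ have columns $\phi_x$, let $A^+$ be its pseudoinverse, and put
\begin{equation}
M_{b|y}=(A^+)^\dagger G_{b|y}A^++\delta_{b,1}(\openone-AA^+).
\end{equation}
These operators are positive, and they sum to $\openone$ because $G=A^\dagger A$. Since $0\preceq G_{b|y}\preceq G$, the matrix $G_{b|y}$ is supported on the range of $G$, whose projector is $A^+A$. Hence $A^\dagger M_{b|y}A=G_{b|y}$, and the diagonal entries give $p$.

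\subsection{Proof of Result 1}
\textbf{Lemma.} \textit{Let $V$ and $V'$ be $n$-dimensional Hilbert spaces, with $a_1,\ldots,a_n\in V$ and $b_1,\ldots,b_n\in V'$. For every contraction $K:V'\to V$ there is a unitary $U:V'\to V$ such that $\re\bracket{a_x}{U}{b_x}\geq\re\bracket{a_x}{K}{b_x}$ for all $x$.}

\textit{Proof.} Any $n$ vectors are a limit of bases, and the unitaries form a compact set. We may therefore assume that both families are bases. We use induction on $n$, the case $n=0$ being empty.

Write $s_x(K)=\re\bracket{a_x}{K}{b_x}$. Among the contractions $K'$ with $s_x(K')\geq s_x(K)$ for all $x$, choose one that maximises $\sum_xs_x$, and rename it $K$. The convex set of attainable vectors $s$ is then disjoint from $s(K)+\mathbb{R}_{>0}^n$. A separating hyperplane gives weights $\omega_x\geq0$, not all zero, such that $K$ maximises $\sum_x\omega_xs_x$ over all contractions.

Let $J=\{x:\omega_x>0\}$. Let $V_J$ and $V_J'$ be the spans of the $a_x$ and of the $b_x$ with $x\in J$. By linear independence, the operator $\sum_{x\in J}\omega_x\ketbra{b_x}{a_x}$ has rank $|J|$. Its singular value decomposition is $\sum_i\sigma_i\ketbra{v_i}{u_i}$, where all $\sigma_i>0$, and $\{u_i\}$ and $\{v_i\}$ are orthonormal bases of $V_J$ and $V'_J$. Then
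\begin{equation}
\sum_x\omega_xs_x(K)=\sum_i\sigma_i\re\bracket{u_i}{K}{v_i}.
\end{equation}
Maximality forces $\bracket{u_i}{K}{v_i}=1$ for every $i$. As $K$ is a contraction, $Kv_i=u_i$ and $K^\dagger u_i=v_i$. Thus $K=U_0\oplus K_1$, where $U_0:V'_J\to V_J$ is unitary and $K_1$ is a contraction between the orthogonal complements.

For $x\in J$, the value $s_x$ does not depend on $K_1$. For $x\notin J$, it equals a constant plus $\re\bracket{a_x^\perp}{K_1}{b_x^\perp}$, where $\perp$ denotes projection onto the complement. These projected vectors are bases of the complements, which have dimension $n-|J|<n$. By induction, $K_1$ can be replaced by a unitary without decreasing any $s_x$. $\square$

Now take a purified strategy, enlarging the space if necessary. Choose $n$-dimensional subspaces $V$ containing all $\phi_x$ and $V'$ containing all $\psi_x$. Let $\Pi$ project onto $V$. Apply the lemma with $a_x=\phi_x$, $b_x=\psi_x$ and $K=\Pi|_{V'}$. On $V'$, the states $U^\dagger\phi_x$ and the measurements $U^\dagger\Pi M_{b|y}\Pi U$ reproduce $p$. Their infidelities are at most $e_x$, because $\re\bracket{\phi_x}{U}{\psi_x}\geq\sqrt{1-e_x}$.

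\section{Accuracy of the semidefinite programs}\label{AppHierarchy}

Let $t\in[\tau_{i-1},\tau_i]$. Expanding the products gives
\begin{align}
h(t)-\ell_i(t,1)&=(t-\tau_{i-1})(\tau_i-t)\nonumber\\
&=\frac{t}{N^2}-\big(t-\sqrt{\tau_{i-1}\tau_i}\big)^2,
\end{align}
where we used $\sqrt{\tau_i}-\sqrt{\tau_{i-1}}=1/N$. The difference thus lies between $0$ and $t/N^2$. Also $\ell_i(t,1)\geq t$, since $\ell_i(\cdot,1)$ is affine, agrees with $h$ at both endpoints, and $h(t)\geq t$ on $[0,1]$. Therefore
\begin{equation}\label{chord}
\ell_i(t,1)\leq h(t)\leq(1+N^{-2})\,\ell_i(t,1).
\end{equation}

Take a model for $p\in\cQ(\epsilon)$ with weights $q_\lambda$. Put $t_x^\lambda=1-\sqrt{1-e_x^\lambda}$, so that $h(t_x^\lambda)=e_x^\lambda$. By Eq.~\eqref{single}, $(1,p^\lambda,t^\lambda)\in\cK$. Assign each $\lambda$ to one string $j$ with $t_x^\lambda\in[\tau_{j_x-1},\tau_{j_x}]$ for all $x$. Let $(q_j,p_j,t_j)$ be the sum of $q_\lambda(1,p^\lambda,t^\lambda)$ over the $\lambda$ assigned to $j$. These triples lie in $\cK$ and satisfy the interval constraints. By linearity of $\ell_i$ and the first inequality in Eq.~\eqref{chord},
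\begin{equation}
\sum_j\ell_{j_x}(t_{j,x},q_j)\leq\E\,h(t_x^\lambda)\leq\epsilon_x .
\end{equation}
Hence $p\in\cR_N(\epsilon)$.

Conversely, take a feasible point of $\cR_N(\epsilon)$. If $q_j=0$, then $t_j=0$, and $G=0$ gives $p_j=0$. Discard these strings. For every other $j$, Eq.~\eqref{single} provides a strategy with correlations $p_j/q_j$ and infidelities at most $h(t_{j,x}/q_j)$. Mixing these strategies with weights $q_j$ gives $p$. By the second inequality in Eq.~\eqref{chord},
\begin{equation}
\E\,e_x\leq(1+N^{-2})\sum_j\ell_{j_x}(t_{j,x},q_j)\leq(1+N^{-2})\epsilon_x .
\end{equation}
This proves Eq.~\eqref{sandwich}.

Since models can be mixed, $f(z)=\cW^\text{Q}(z\epsilon)$ is concave for $z\geq0$. Thus $f(1+N^{-2})-f(1)\leq N^{-2}[f(1)-f(0)]$. Together with Eq.~\eqref{sandwich}, this gives Eq.~\eqref{error}.

For the first inequality in Eq.~\eqref{guess}, group the values of $\lambda$ by both $j$ and the best guess $\beta$. For the second, use $(j,\beta)$ as the shared variable in the converse construction. If $p\in\cQ(\epsilon/2)$, then $P_\text{g}(z\epsilon)$ is concave and non-negative for $z\geq1/2$. Its value at $z=1+N^{-2}$ is therefore at most $(1+2N^{-2})P_\text{g}(\epsilon)$, which gives the stated bound on the min-entropy.

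\section{Hardness below the factor two}\label{AppHard}

\subsection{The colouring game}
We use two theorems. First, there is a $\gamma>0$ for which it is NP-hard to distinguish three-colourable graphs from graphs in which every three-colouring leaves at least a fraction $\gamma$ of the edges monochromatic \cite{Petrank}. Call the latter graphs \emph{far}. Second, suppose a two-prover one-round game has classical value at most $1-\gamma'$. Then its $r$-fold parallel repetition has value at most $\kappa^r$, where $\kappa<1$ depends only on $\gamma'>0$ and the numbers of answers \cite{Raz}. Shared and private randomness do not increase the value.

Given a graph, choose a uniformly random edge and a random endpoint of it. The first prover receives the edge and returns one of the six proper colourings of its ends. The second receives the endpoint and returns a colour. They win if they agree on that vertex. For a far graph, the value is at most $1-\gamma/2$. This game, and the use of random colour permutations to make its answers uniform, are well known; see e.g.\ Ref.~\cite{FHKS}.

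In the repeated game, the questions are an $r$-tuple $u$ of edges and an $r$-tuple $v$ of respective endpoints, written $v\sim u$. The answers are $a\in A_u$, with $|A_u|=6^r$, and $c\in\{1,2,3\}^r$. The provers win if $\pi_{uv}(a)=c$, where $\pi_{uv}$ reads off the colours of $v$. Set $\epsilon=3^{-r}$, and let $r$ be any constant so large that
\begin{equation}\label{choice}
\sqrt\epsilon\leq\delta/36\qquad\text{and}\qquad\kappa^r<\delta^2/32 .
\end{equation}

\subsection{The correlations}
Alice's inputs are a symbol $0$ and all pairs $(v,c)$. Bob's inputs are the tuples $u$. His output is either an answer $a\in A_u$ or a flag $[v,c]$ with $v\sim u$. Define $p$ as follows.
\begin{itemize}
\item If $x=(v,c)$ with $v\sim u$, the flag $[v,c]$ has probability $\epsilon$, and each $a$ with $\pi_{uv}(a)\neq c$ has probability $6^{-r}$. No other outcome occurs.
\item For every other $x$, the outcome is uniform on $A_u$.
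\end{itemize}
This is normalised because each $c$ has $2^r$ preimages under $\pi_{uv}$. As $r$ is constant, $p$ is computable from the graph in polynomial time.

\subsection{Colourable graphs give case (a)}
Fix a proper colouring. Let $\lambda$ consist of $r$ independent uniform permutations of the colours, one for each coordinate. The permuted colourings define answers $a_\lambda(u)$ and $c_\lambda(v)$. Each is uniformly distributed, and $\pi_{uv}(a_\lambda(u))=c_\lambda(v)$ whenever $v\sim u$.

Take an orthonormal basis consisting of $\ket0$ and vectors $\ket{v,c}$. Alice sends $\ket{v,c}$ if $x=(v,c)$ and $c=c_\lambda(v)$. Otherwise she sends $\ket0$. Her average infidelities are at most $\epsilon$. Bob measures in this basis. He outputs $[v,c]$ if he finds $\ket{v,c}$ with $v\sim u$, and $a_\lambda(u)$ otherwise. This model generates $p$.

\subsection{Far graphs give case (b)}
Suppose that a model with distrust $(2-\delta)\epsilon$ reproduces $p$ to within $\epsilon^2$ in total variation for all inputs. We construct from it a strategy for the repeated game that wins with probability at least $\delta^2/32$. By Eq.~\eqref{choice}, this is impossible for a far graph.

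Let $\mu_u^\lambda$ be the outcome distribution of Bob's measurement $u$ on the target $\ket0$. Let $Z$ be the total probability that it gives to flags. On input $0$, flags occur with average probability at most $\epsilon^2$. The consequence of Eq.~\eqref{angle} noted in the main text gives
\begin{equation}\label{Z}
\E Z\leq2\epsilon^2+4\epsilon\leq5\epsilon .
\end{equation}
Here and below we use $\epsilon\leq1/3$.

Fix $v\sim u$. For each $c$, consider two events: an answer $a$ with $\pi_{uv}(a)=c$, and the flag $[v,c]$. Call their probabilities $P_c$ and $Z_c$ on the target, and $P'_c$ and $Z'_c$ on the state $\rho^\lambda_{(v,c)}$. Write $e_c$ for the infidelity of that state. All these quantities depend on $\lambda$. We have $\sum_cP_c=1-Z$ and $\sum_cZ_c\leq Z$. Since $c$ takes $1/\epsilon$ values, our assumptions give
\begin{gather}
\E\sum_cP'_c\leq\epsilon,\qquad\Big|\E\sum_cZ'_c-1\Big|\leq\epsilon,\nonumber\\
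\E\sum_ce_c\leq2-\delta.\label{sums}
\end{gather}

Apply Eq.~\eqref{mono} to the two events and the remaining outcomes:
\begin{multline}
\sqrt{1-e_c}\leq\sqrt{P_cP'_c}+\sqrt{Z_cZ'_c}\\+\sqrt{(1-P_c)(1-Z'_c)}.
\end{multline}
If $f,\beta\in[0,1]$, $\alpha\geq0$ and $f\leq\alpha+\beta$, then $f^2\leq\beta^2+2\alpha$. Taking $\beta$ to be the last square root, we obtain
\begin{equation}
P_cZ'_c\geq P_c+Z'_c-e_c-2\sqrt{P_cP'_c}-2\sqrt{Z_cZ'_c}.
\end{equation}
Sum over $c$, average over $\lambda$, and bound the last two terms by the Cauchy--Schwarz inequality. Equations~\eqref{Z} and \eqref{sums} yield
\begin{align}
\E\sum_cP_cZ'_c&\geq\delta-6\epsilon-2\sqrt\epsilon-2\sqrt{5\epsilon(1+\epsilon)}\nonumber\\
&\geq\delta-11\sqrt\epsilon .
\end{align}
This is the step that needs a factor below two. Next, Eq.~\eqref{angle} gives $Z'_c\leq2Z_c+2e_c$. Hence $S=\sum_cP_ce_c$, which lies in $[0,1]$, satisfies
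\begin{equation}\label{S}
\E S\geq\frac{\delta-11\sqrt\epsilon}{2}-5\epsilon\geq\frac\delta2-9\sqrt\epsilon\geq\frac\delta4 .
\end{equation}

Now let the provers share $\lambda$. The first samples from $\mu_u^\lambda$ and returns the result, or an arbitrary answer if it is a flag. The second computes $L=\sum_ce_c$ and returns $c$ with probability $e_c/L$. These numbers depend only on $v$ and $\lambda$. If $L=0$, he answers arbitrarily; then $S=0$ and we read $S/L$ as zero. On any questions $v\sim u$, the provers win with probability at least
\begin{equation}
\E\frac SL\geq\frac{(\E\sqrt S)^2}{\E L}\geq\frac{(\E S)^2}{2}\geq\frac{\delta^2}{32}.
\end{equation}
The three steps use the Cauchy--Schwarz inequality, then $\sqrt S\geq S$ and $\E L\leq2$, and then Eq.~\eqref{S}. This proves Result~3.

\section{Optimal state discrimination}\label{AppSD}

Equation~\eqref{g} can be written as
\begin{equation}
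g(a,e)=\sin^2\min\Big\{\arcsin\sqrt a+\arcsin\sqrt e,\ \frac\pi2\Big\},
\end{equation}
so $g$ is non-decreasing in both arguments. For concavity, we use a Gram-matrix argument similar to that of Ref.~\cite{VH2}. Consider the real symmetric $3\times3$ matrix with unit diagonal and off-diagonal entries $1-2a'$, $1-2e'$ and $1-2z$. It is positive semidefinite exactly when there are three real unit vectors at mutual angles $2\arcsin\sqrt{a'}$, $2\arcsin\sqrt{e'}$ and $2\arcsin\sqrt z$. These angles obey the triangle inequality, and coplanar vectors attain it whenever the first two sum to at most $\pi$. Thus $g(a,e)$ is the largest $z$ for which the matrix is positive semidefinite with some $a'\leq a$ and $e'\leq e$. The constraints are jointly convex, so $g$ is jointly concave.

Given a model, put $a_x^\lambda=\bracket{\psi_x}{M_x^\lambda}{\psi_x}$. Equation~\eqref{angle} and Jensen's inequality give
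\begin{equation}
p(x|x)\leq\E\,g(a_x^\lambda,e_x^\lambda)\leq g(\E a_x^\lambda,\epsilon_x).
\end{equation}
Here $\E a_x^\lambda=\bracket{\psi_x}{\Lambda_x}{\psi_x}$, where $\Lambda_x$ is the compression of $M_x^\lambda$ to the span of the targets, averaged over $\lambda$. This proves the upper bound in Eq.~\eqref{SD}.

Conversely, dilate any $\{\Lambda_x\}$ to nonzero orthogonal projectors $\{\Pi_x\}$. Write $\psi_x=\sin\theta_x\,\xi_x+\cos\theta_x\,\zeta_x$, where $\theta_x\in[0,\pi/2]$, and $\xi_x$ and $\zeta_x$ are unit vectors in the range and the kernel of $\Pi_x$. Alice sends the vector of the same form with angle $\min\{\theta_x+\arcsin\sqrt{\epsilon_x},\pi/2\}$. Its infidelity is at most $\epsilon_x$, and Bob identifies it with probability $g(\bracket{\psi_x}{\Lambda_x}{\psi_x},\epsilon_x)$.

\section{Quantum versus classical measurements}\label{AppAdv}

We first construct $p$. Consider the pure-state models at distrust $\epsilon$ that attain $\cW_\text{sd}^\text{Q}(\epsilon)$ for the uniform prior. Write $s_{xx'}=|\braket{\phi_x^\lambda}{\phi_{x'}^\lambda}|$. By the compactness noted in Appendix~\ref{AppSingle}, one of these models minimises
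\begin{equation}
\Phi=\sum_{x<x'}\E\,s_{xx'} .
\end{equation}
To its discrimination measurement, add $n$ binary tests. Test $x$ accepts with the projector $\ketbra{\phi_x^\lambda}{\phi_x^\lambda}$. In the resulting $p\in\cQ(\epsilon)$, test $x$ always accepts input $x$, and it accepts input $x'$ with probability $\E s_{xx'}^2$.

Suppose that $p$ also has a model with classical measurements at distrust $\epsilon$. Purify its states and denote their overlaps by $\tilde s_{xx'}$. For each value of its shared variable, one measurement gives the outcomes of tests $x$ and $x'$ together. Input $x$ always passes test $x$, and input $x'$ always passes test $x'$. The only joint outcome possible on both inputs is therefore that both tests accept. Let its probabilities on the two inputs be $\alpha$ and $\beta$. Each has average $\E s_{xx'}^2$. By Eq.~\eqref{mono}, $\tilde s_{xx'}\leq\sqrt{\alpha\beta}\leq(\alpha+\beta)/2$, so
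\begin{equation}
\E\,\tilde s_{xx'}\leq\E\,s_{xx'}^2 .
\end{equation}
The second model also attains $\cW_\text{sd}^\text{Q}(\epsilon)$. Minimality of $\Phi$ then gives $\sum_{x<x'}\E\,s_{xx'}(1-s_{xx'})\leq0$. Hence, for every $\lambda$ in the first model, any two states are either equal up to a phase or orthogonal.

We show that such a model cannot be optimal. Each class of equal states contributes at most one to $\sum_xp^\lambda(x|x)$. Without losing optimality, Bob may therefore identify the class and output a fixed member of it. Then $p^\lambda(x|x)\in\{0,1\}$. When it equals one, $M_x^\lambda\succeq\ketbra{\phi_x^\lambda}{\phi_x^\lambda}$, so $a_x^\lambda\geq1-e_x^\lambda$ in the notation of Appendix~\ref{AppSD}. In both cases $p^\lambda(x|x)\leq a_x^\lambda+e_x^\lambda$. With $a_x=\E a_x^\lambda$, we obtain
\begin{equation}\label{chain}
p(x|x)\leq\min\{1,a_x+\epsilon_x\}\leq g(a_x,\epsilon_x).
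\end{equation}
The last step holds because, for $a+e\leq1$,
\begin{equation}\label{gap}
g(a,e)-a-e=2\sqrt{ae}\Big[\sqrt{(1-a)(1-e)}-\sqrt{ae}\Big]\geq0 .
\end{equation}

By optimality and Result~4, Eq.~\eqref{chain} holds with equality for every $x$, and the averaged measurement $\{\Lambda_x\}$ is a maximiser in Eq.~\eqref{SD}. Since $\cW_\text{sd}^\text{Q}(\epsilon)<1$, some $x$ has $a_x+\epsilon_x<1$. For this $x$ the bracket in Eq.~\eqref{gap} is positive, so equality and $\epsilon_x>0$ force $a_x=0$.

Now modify $\{\Lambda_x\}$ so that, with a small probability $z$, it outputs this $x$ regardless of the state. The corresponding term $g(0,\epsilon_x)$ becomes $g(z,\epsilon_x)$, a gain of $2\sqrt{z\epsilon_x(1-\epsilon_x)}+O(z)$ with $0<\epsilon_x<1$. Every other term loses at most $z$, since concavity gives $g((1-z)a,e)\geq(1-z)g(a,e)$. For small $z$ the sum in Eq.~\eqref{SD} increases. This contradiction proves Result~5.

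\end{document}
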